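# A short proof of the uniqueness of tangent cones for Yang–Mills connections with isolated singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** B. Yang proved that a Yang–Mills connection with an isolated singularity and curvature $O(r^{-2})$ has a unique tangent connection, which it approaches at a logarithmic rate. We prove this theorem in full by differentiating one explicit gauge-invariant function of the radius. The same argument gives the power rate when the tangent connection is integrable.

## 1. Introduction

Let $(X,g)$ be a smooth Riemannian manifold of dimension $n\ge5$, let $x_0\in X$, and put $r=\operatorname{dist}(\cdot,x_0)$. Let $G$ be a compact Lie group with an invariant inner product on its Lie algebra, and let $P$ be a principal $G$-bundle over $X\setminus\{x_0\}$.

Geodesic polar coordinates identify a punctured ball about $x_0$ with $(0,r_0]\times S$, where $(S,h)$ is the round sphere $S^{n-1}$. Over this ball we identify $P$ with the pullback of a bundle $P_S\to S$, which need not be trivial. A *tangent connection* of a connection $\mathbb A$ on $P$ is a limit in $C^\infty_{\rm loc}(\mathbb R^n\setminus\{0\})$, after gauge transformations, of a sequence of blow-ups of $\mathbb A$ at $x_0$.

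**Theorem** (Yang [Y, Theorems 1 and 2]). *Let $\mathbb A$ be a smooth Yang–Mills connection on $P$ with $|F_{\mathbb A}|\le Cr^{-2}$ near $x_0$.*

**(a)** *There are a smooth Yang–Mills connection $A_\infty$ on $P_S$, a smooth gauge transformation $u$ of $P$, and $\alpha>0$ such that, for every $k\ge0$ and all small $r$,*
$$\big\|\,u(\mathbb A)|_{\{r\}\times S}-A_\infty\big\|_{C^k(S)}\le C_k|\log r|^{-\alpha}.$$
*Every tangent connection of $\mathbb A$ is gauge equivalent to the radial pullback of $A_\infty$.*

**(b)** *If $A_\infty$ is integrable, the same estimate holds with $r^\alpha$ in place of $|\log r|^{-\alpha}$.*

Integrability is defined in Section 5.

### Previous work

Simon [S1] proved the corresponding results for minimal submanifolds and harmonic maps, using an infinite-dimensional Łojasiewicz inequality. Such inequalities were brought into gauge theory by Morgan, Mrowka and Ruberman [MMR] and by Råde [R]; see also [FM].

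To my knowledge, Yang's is the only previous proof of the theorem in this generality. It has four stages.

1. It constructs a gauge in which the equation is elliptic, extends it interval by interval, and analyses the end of its maximal interval of existence [Y, §2].
2. It splits that interval into decaying, slowly varying and growing parts, using Simon's growth estimates [Y, §3.2].
3. It estimates the three parts separately, to show that the gauge exists for all time and that the connection converges [Y, §§3.3–3.4].
4. It obtains the rate by a further argument [Y, §3.5].

Caniato and Parise [CP] prove uniqueness through a log-epiperimetric inequality. They assume less regularity but require almost minimality, so their results do not cover general critical points. For Hermitian Yang–Mills connections there are also complex-geometric methods [JSW, CS].

### What is new

The contribution of this paper is the proof. Let $A(t)$ be the restriction of $\mathbb A$ to the sphere $r=e^{-t}$, in radial gauge. We show that, for suitable constants $\lambda$ and $C_0$, the gauge-invariant function
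$$\Phi=\frac{\lambda+n-4}{2}\|F_A\|^2-\frac\lambda2\|\dot A\|^2-\langle\dot A,d_A^*F_A\rangle+C_0e^{-2t}$$
satisfies $\dot\Phi\le-\|\dot A\|^2-\|d_A^*F_A\|^2$. Together with the Łojasiewicz–Simon inequality, this gives one scalar differential inequality, which yields convergence and the rate at once.

The main obstacle in [Y] is that the Hessian of the Yang–Mills functional is not elliptic. In $\dot\Phi$, the leading part of that Hessian appears as a square with a favourable sign, so it can be discarded. We therefore need no continuation of gauges, no growth estimates and no division into regimes. We also never have to show in advance that the solution stays near a chosen tangent connection.

The devices used have precedents. Adding the product of velocity and gradient to an energy is the method of Haraux and Jendoubi [HJ] for second-order gradient-like systems, and Jendoubi [J] simplified Simon's theorems for semilinear equations in this spirit. For decaying error terms, compare [CJ]. The passage from $L^2$ decay to smooth convergence by interpolation is familiar from Hamilton [H]. Section 4 follows Simon's Lyapunov–Schmidt argument [S1, S2].

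### Results assumed

We use linear elliptic theory, Sobolev interpolation, and the smooth and analytic inverse function theorems in Banach spaces. Beyond these we use only the following two classical results. No result of [Y] is used.

**(U) Uhlenbeck compactness** [U; W, Chapter 10]. Let $g_j$ be metrics on $[-2,2]\times S$ converging smoothly to a metric. Let $\mathbb A_j$ be smooth $g_j$-Yang–Mills connections on a fixed $G$-bundle, with uniformly bounded pointwise curvature. Then a subsequence converges smoothly on $[-1,1]\times S$ after gauge transformations. (This is the theorem that gives the existence of tangent connections.)

**(Ł) The finite-dimensional Łojasiewicz inequality** [L]. If $f$ is real analytic near $0\in\mathbb R^d$ and $f(0)=0$, then $|f|\le C|df|^p$ near $0$, for some $C$ and some $p\in(1,2]$.

Throughout, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the $L^2$ product and norm on $(S,h)$, and $d_A^*$ is the adjoint of $d_A$ on $(S,h)$. Hölder and Sobolev norms are taken relative to a fixed smooth connection on $P_S$. We put $Y(A)=\frac12\|F_A\|^2$.

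The following inequality is derived from (Ł) in Section 4.

**Lemma** (Łojasiewicz–Simon inequality). *Let $B$ be a smooth Yang–Mills connection on $P_S$. There are $C$ and $p\in(1,2]$ such that*
$$|Y(A)-Y(B)|\le C\|d_A^*F_A\|^p \tag{1}$$
*for all smooth $A$ sufficiently close to $B$ in $C^3$.*

## 2. The equation in radial gauge

Put $t=-\log r$ and $\gamma=n-4$. By the Gauss lemma,
$$g=e^{-2t}(dt^2+h_t)\qquad\text{on }[t_0,\infty)\times S,$$
where $h_t-h$ and all its derivatives are $O(e^{-2t})$. The curvature hypothesis says that $F_{\mathbb A}$ is bounded with respect to $dt^2+h$.

Gauge transformations act by $u(\mathbb A)=u\mathbb Au^{-1}-du\,u^{-1}$. If $\beta\,dt$ is the $dt$-component of $\mathbb A$, it is removed by the solution of the ordinary differential equation $\dot u=u\beta$, $u(t_0)=1$. To extend $u$ over $X\setminus\{x_0\}$, replace it by $u(\chi(t))$, where $\chi\ge t_0$ is smooth, equals $t_0$ near $t_0$, and equals $t$ for large $t$. This is the gauge transformation in the theorem.

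After increasing $t_0$, we may thus regard $\mathbb A$ as a path $A=A(t)$ of connections on $P_S$. Write
$$v=\dot A,\qquad w=d_A^*F_A,\qquad\text{so that}\qquad F_{\mathbb A}=F_A+dt\wedge v .$$

The translate of $\mathbb A$ by $T$ is Yang–Mills for the metric $e^{-2t}(dt^2+h_{t+T})$, and these metrics converge as $T\to\infty$. So (U) gives two facts.

**(C1)** Every sequence $t_j\to\infty$ has a subsequence along which $A(t_j)$ converges smoothly after gauge transformations.

**(C2)** For each $m$ there is $C_m$ such that, for all large $T$, the restriction of $\mathbb A$ to $[T-1,T+1]\times S$ has $C^m$ norm at most $C_m$ in some gauge.

Indeed, a sequence $T_j\to\infty$ violating (C2) would contradict (U).

By (C2), all covariant derivatives of $F_{\mathbb A}$, taken with the product metric, are bounded. In radial gauge the covariant derivative in the $t$ direction is $\partial_t$. Hence
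$$\nabla_A^j\partial_t^iF_A,\quad\nabla_A^j\partial_t^iv,\quad\nabla_A^j\partial_t^iw\quad\text{are uniformly bounded, for each }i,j. \tag{2}$$

Let $Q=Q(t)$ be the endomorphism of $\Lambda^*T^*S$ for which the $L^2$ product of $h_t$ is $\langle Q\,\cdot,\cdot\rangle$. Then $Q-1$ and its derivatives are $O(e^{-2t})$. The Yang–Mills action of $\mathbb A$ over an interval of $t$ is
$$\frac12\int e^{-\gamma t}\big(\langle Qv,v\rangle+\langle QF_A,F_A\rangle\big)\,dt .$$
Compactly supported variations of the path $A(t)$ give $(\partial_t-\gamma)(Qv)=d_A^*(QF_A)$. By (2), it follows that
$$\dot v=\gamma v+w+O(e^{-2t}), \tag{3}$$
uniformly on $S$.

## 3. Proof of part (a)

### Step 1. A decreasing function

Put $y(t)=Y(A(t))$. Since $\partial_tF_A=d_Av$, we have
$$\dot y=\langle F_A,d_Av\rangle=\langle w,v\rangle .$$
Equation (3) therefore gives
$$\frac d{dt}\Big(y-\frac12\|v\|^2\Big)=\langle w-\dot v,v\rangle=-\gamma\|v\|^2+O(e^{-2t}). \tag{4}$$

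Differentiating $y$ a second time gives
$$\ddot y=\|d_Av\|^2+\langle F_A,[v\wedge v]\rangle+\langle w,\dot v\rangle .$$
The first term is nonnegative. The second is at least $-\Lambda\|v\|^2$ for some constant $\Lambda\ge0$, because $F_A$ is bounded. By (3), the third equals $\gamma\dot y+\|w\|^2+O(e^{-2t})$. Thus
$$\frac d{dt}(\gamma y-\dot y)\le\Lambda\|v\|^2-\|w\|^2+Ce^{-2t}. \tag{5}$$

Set $\lambda=(\Lambda+1)/\gamma$ and
$$\Phi=\lambda\Big(y-\frac12\|v\|^2\Big)+\gamma y-\dot y+C_0e^{-2t},\qquad D=\big(\|v\|^2+\|w\|^2+e^{-2t}\big)^{1/2}.$$
For $C_0$ large, (4), (5) and the identity $\dot y=\langle w,v\rangle$ give
$$\boxed{\ \dot\Phi\le-D^2,\qquad|\Phi-(\lambda+\gamma)y|\le CD^2.\ } \tag{6}$$

By (2), $\Phi$ is bounded. So it decreases to a finite limit, which we write as $(\lambda+\gamma)\ell$. Then
$$\Psi(t):=\Phi(t)-(\lambda+\gamma)\ell\ \ge\int_t^\infty D^2>0. \tag{7}$$
The function $D^2$ is integrable, and its derivative is bounded by (2). Hence $D\to0$, and (6) gives $y\to\ell$.

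### Step 2. Decay

We claim that there are $p\in(1,2)$ and $C$ such that
$$|y(t)-\ell|\le C\|w(t)\|^p\qquad\text{for all large }t. \tag{8}$$

If not, there are $t_j\to\infty$ with
$$|y(t_j)-\ell|>j\,\|w(t_j)\|^{1+1/j}.$$
By (C1), a subsequence of $A(t_j)$ converges smoothly, after gauge transformations, to a connection $B$. Since $\|w\|\to0$ and $y\to\ell$, the connection $B$ is Yang–Mills and $Y(B)=\ell$. Both sides of (1) are gauge invariant, so the Lemma gives
$$|y(t_j)-\ell|\le C_B\|w(t_j)\|^{p_B}$$
far along the subsequence, with $p_B>1$. This is a contradiction once $j\ge C_B$, $1+1/j\le p_B$ and $\|w(t_j)\|\le1$. The claim follows.

For large $t$, (6) and (8) give $\Psi\le C|y-\ell|+CD^2\le CD^p$. Therefore
$$\dot\Psi\le-c\,\Psi^{2/p} \tag{9}$$
for some $c>0$. So the derivative of $\Psi^{1-2/p}$ is bounded below by a positive constant. Integrating and using (7), we obtain
$$\int_T^\infty\|v\|^2\,dt\le\Psi(T)\le CT^{-q},\qquad q=\frac p{2-p}>1.$$

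Fix $s\in(0,1)$ so close to $1$ that $\alpha:=s(1+q)/2-1$ is positive. By Hölder's inequality,
$$\int_T^{2T}\|v\|^s\,dt\le T^{1-s/2}\,(CT^{-q})^{s/2}\le CT^{-\alpha}.$$
Summing over the intervals $[2^iT,2^{i+1}T]$ gives
$$\int_T^\infty\|v\|^s\,dt\le CT^{-\alpha}. \tag{10}$$

### Step 3. Smooth convergence

Consider the gauge-invariant quantities
$$V_k(t)=\sum_{j\le k}\sup_S|\nabla_A^jv| .$$
By Sobolev embedding and interpolation, for each $k$ there is $m\ge k$ such that all smooth bundle-valued forms $\phi$ on $S$ satisfy
$$\|\phi\|_{C^k}\le C\|\phi\|^s\,\|\phi\|_{C^m}^{1-s}.$$
By (C2), for each large $t$ there is a gauge in which $A(t)$ and the curvature component $v(t)$ are bounded in $C^m$, independently of $t$. Applying the inequality to $v(t)$ in that gauge gives
$$V_k(t)\le C_k\|v(t)\|^s. \tag{11}$$

Now return to the radial gauge. Write $\nabla_A=\nabla+[a,\cdot\,]$, where $\nabla$ is the fixed reference connection, so that $\dot a=v$. We have $\|\dot a\|_{C^0}=V_0$. For $k\ge1$, the Leibniz rule gives
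$$\|\dot a\|_{C^k}\le C_k\big(1+\|a\|_{C^{k-1}}\big)^kV_k. \tag{12}$$

Suppose that $k=0$, or that $a(t)$ is bounded in $C^{k-1}$. Then (10)–(12) give
$$\int_T^\infty\|\dot a\|_{C^k}\,dt\le C_kT^{-\alpha},$$
and in particular $a(t)$ is bounded in $C^k$. By induction this estimate holds for every $k$. Hence $A(t)$ converges to a smooth connection $A_\infty$, with
$$\|A(t)-A_\infty\|_{C^k}\le C_kt^{-\alpha}=C_k|\log r|^{-\alpha}.$$
The exponent $\alpha$ does not depend on $k$. Since $\|w\|\to0$, the limit is Yang–Mills.

It remains to identify the tangent connections. By (2) and the bounds on $a$, all derivatives of $a$ on the cylinder are bounded. So the translates $\mathbb A_T$, which are the blow-ups of $\mathbb A$, converge in $C^\infty_{\rm loc}(\mathbb R\times S)$ to the pullback of $A_\infty$.

Suppose that also $u_j(\mathbb A_{T_j})\to\mathbb B$ with $T_j\to\infty$. Regard $G$ as a compact matrix group. The local identity
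$$du_j=u_j\,\mathbb A_{T_j}-u_j(\mathbb A_{T_j})\,u_j$$
bounds all derivatives of $u_j$ on compact sets, by induction. A subsequence of the $u_j$ therefore converges to a gauge transformation carrying the pullback of $A_\infty$ to $\mathbb B$. This proves (a). ∎

## 4. Proof of the Lemma

Fix $\mu\in(0,1)$ and write $A=B+a$. In this section, "small" means small in $C^{2,\mu}$.

**Reduction to $d_B^*a=0$.** Let $Z$ be the space of $B$-parallel sections of the adjoint bundle. Consider the smooth map
$$(C^{3,\mu}\cap Z^\perp)\times C^{2,\mu}\to C^{1,\mu}\cap Z^\perp,\qquad(\zeta,a)\mapsto d_B^*\big(e^\zeta(B+a)-B\big).$$
Its derivative in $\zeta$ at the origin is the isomorphism $-d_B^*d_B$. The implicit function theorem gives a smooth map $a\mapsto\hat a$, defined for small $a$, such that $B+\hat a$ is gauge equivalent to $B+a$ and $d_B^*\hat a=0$. Moreover $\hat a=a$ whenever $d_B^*a=0$. Since (1) is gauge invariant, it suffices to prove it when $d_B^*a=0$.

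On the space of all $a\in C^{2,\mu}$, define
$$\mathcal E(a)=Y(B+a)-Y(B)+\tfrac12\|d_B^*a\|^2 .$$
This is a polynomial in $a$. Its $L^2$ gradient is
$$\mathcal M(a)=d_{B+a}^*F_{B+a}+d_Bd_B^*a=La+R(a).$$
Here $L$ equals $d_B^*d_B+d_Bd_B^*$ plus a term of order zero, and is elliptic and self-adjoint. The remainder $R(a)$ is the sum of a pointwise bilinear expression in $(a,\nabla a)$ and a pointwise cubic expression in $a$.

We will show that, for all small $a$,
$$|\mathcal E(a)|\le C\|\mathcal M(a)\|^p. \tag{13}$$
When $d_B^*a=0$, this is (1).

**Reduction to finite dimensions.** Let $\Pi$ be the $L^2$ projection onto the finite-dimensional space $K=\ker L$. Then $L+\Pi$ is an isomorphism both from $C^{2,\mu}$ to $C^{0,\mu}$ and from $H^2$ to $L^2$. So the polynomial map
$$\mathcal N=\mathcal M+\Pi:\ C^{2,\mu}\to C^{0,\mu}$$
has an analytic inverse near $0$.

For small $a$ and $b$, the form of $R$ gives
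$$\|R(a)-R(b)\|\le C\big(\|a\|_{C^1}+\|b\|_{C^1}\big)\|a-b\|_{H^1}.$$
Consequently,
$$\|\mathcal M(a)-\mathcal M(b)\|\le C\|a-b\|_{H^2},\qquad\|a-b\|_{H^2}\le C\|\mathcal N(a)-\mathcal N(b)\|. \tag{14}$$

The function $f(\xi)=\mathcal E(\mathcal N^{-1}\xi)$ is analytic near $0\in K$, and $f(0)=0$. By the chain rule,
$$|df(\xi)|\le C\|\mathcal M(\mathcal N^{-1}\xi)\|. \tag{15}$$
Let $p\in(1,2]$ be an exponent for $f$ in (Ł).

Given a small $a$, put $b=\mathcal N^{-1}(\Pi a)$, which is also small. Then $\mathcal N(a)-\mathcal N(b)=\mathcal M(a)$. By (14),
$$\|a-b\|_{H^2}\le C\|\mathcal M(a)\|,\qquad\|\mathcal M(a')\|\le C\|\mathcal M(a)\|$$
for every $a'$ on the segment from $a$ to $b$. Integrating the gradient along this segment gives
$$|\mathcal E(a)-\mathcal E(b)|\le C\|\mathcal M(a)\|^2 .$$
By (Ł) and (15),
$$|\mathcal E(b)|=|f(\Pi a)|\le C\|\mathcal M(b)\|^p\le C\|\mathcal M(a)\|^p .$$
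Since $p\le2$, these two estimates prove (13). ∎

## 5. Proof of part (b)

As in [Y], a Yang–Mills connection $B$ on $P_S$ is *integrable* if every $\eta\in K=\ker L$ is the initial velocity of a path of Yang–Mills connections $B+a_\sigma$ through $B$. Thus $a_\sigma=\sigma\eta+o(\sigma)$ in $C^{2,\mu}$.

We show that in this case $f$ vanishes near $0$, so that the proof of the Lemma gives $p=2$.

Let $\eta\in K$. Linearizing the identity $d_A^*d_A^*F_A=0$ at $B$ gives $d_B^*L=d_B^*d_Bd_B^*$. Hence $d_B^*d_Bd_B^*\eta=0$, and two integrations by parts give $d_B^*\eta=0$. The smooth map $a\mapsto\hat a$ therefore fixes $\sigma\eta$, so $\hat a_\sigma=\sigma\eta+o(\sigma)$.

We also have $\mathcal M(\hat a_\sigma)=0$. Hence $\hat a_\sigma=\mathcal N^{-1}\xi_\sigma$, where
$$\xi_\sigma=\Pi\hat a_\sigma=\sigma\eta+o(\sigma).$$
By (15), $df(\xi_\sigma)=0$.

Suppose the Taylor series of $df$ at $0$ has a lowest nonzero homogeneous term $\Theta$, of degree $m$. Then
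$$\Theta(\eta)=\lim_{\sigma\to0}\sigma^{-m}df(\xi_\sigma)=0$$
for every $\eta\in K$, which is a contradiction. So $f\equiv0$ near $0$.

Now suppose that $A_\infty$ is integrable. By (a), $A(t)\to A_\infty$ smoothly. The Lemma at $B=A_\infty$ then gives (8), and hence (9), with $p=2$. So $\Psi(t)\le Ce^{-ct}$. By (7) and Hölder's inequality on unit intervals,
$$\int_T^\infty\|v\|^s\,dt\le Ce^{-csT/2}.$$
Using this in Step 3 in place of (10) gives
$$\|A(t)-A_\infty\|_{C^k}\le C_ke^{-cst/2}=C_k\,r^{cs/2}$$
for every $k$. This proves (b). ∎

**Remark** (other links, and cones at infinity). The proof uses only that $S$ is closed, that $\gamma\ne0$, and that $h_t\to h$ exponentially with all derivatives. If the rate is $e^{-\delta t}$, one replaces the error terms $e^{-2t}$ by $e^{-\delta t}$. If $\gamma<0$, then $\lambda<0$, so $\lambda+\gamma\neq0$ and (6) is unchanged. The theorem therefore also holds at conical points with any closed link. It holds as well at infinity on asymptotically conical ends with $|F_{\mathbb A}|\le Cr^{-2}$, where one takes $t=\log r$, $g=e^{2t}(dt^2+h_t)$ and $\gamma=4-n$, and the rate in (b) becomes $r^{-\alpha}$.
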